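\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\Gamma}
\newcommand{\st}{\operatorname{st}}
\newcommand{\op}{\mathrm{op}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}
\newtheorem{comm}{Comment}
\newtheorem{ex}{Example}
\theoremstyle{plain}
\newtheorem{propo}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}

\title{ON THE ISOMORPHISM PROBLEM AND THE RIGIDITY OF EVEN AND NEARLY EVEN COXETER GROUPS OF ARBITRARY RANK.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction.}

A Coxeter matrix $\G=(m_{s,t})_{s,t\in S}$, indexed by a set $S$ of any cardinality, defines the \emph{Coxeter group}
$$W(\G)=\langle\, S\mid (st)^{m_{s,t}}=1 \text{ whenever } m_{s,t}<\infty\,\rangle .$$
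If a subset $S$ of a group $W$ gives such a presentation, we call $S$ a \emph{Coxeter set}, its cardinality the \emph{rank}, and $\G$ a \emph{type} of $W$. The isomorphism problem for $W$ asks for the list of its types up to isomorphism, that is, of its Coxeter sets up to $\operatorname{Aut}(W)$. The group is \emph{rigid} if the list has only one entry.

We view $\G$ as a graph on $S$, with an edge $e=\{s,t\}$ labelled $m_e=m_{s,t}$ whenever $2\le m_{s,t}<\infty$. An edge is \emph{odd} or \emph{even} according to its label. The matrix is \emph{right-angled} if all labels are $2$, and \emph{even} if all labels are even. A group is even if it has an even type.

Radcliffe [R] and Hosaka [H] proved that right-angled Coxeter groups of finite rank are rigid. Castella [Ca] removed the hypothesis on the rank; as he notes, this also follows from Radcliffe's thesis [R2]. In finite rank much more is now known. Bahls [Ba] showed that a group has at most one even type. Mihalik [Mi] found all the other types of an even group and decided when it is rigid. The general finite rank problem was reduced to the twist conjecture by Howlett and M\"uhlherr [HM] and Marquis and M\"uhlherr [MM], and Fioravanti [F] has proved that conjecture. In infinite rank, Nuida [N] reduced the problem to irreducible systems, and M\"uhlherr and Nuida [MN] determined the intrinsic reflections and studied the rigidity of $2$-spherical systems.

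The purpose of this article is to extend Castella's theorem to a complete solution of the isomorphism problem for all even Coxeter groups, and for a larger class, in every rank. The finite rank answers do not carry over. An even type need not be unique, infinitely many twists may be required, and there is an obstruction to performing them which finite subsets of $S$, and sometimes even countable ones, do not detect.

For $X\subseteq S$ and $s\in S$, put
$$X^\perp=\{u\in S\mid m_{u,x}=2\ \text{for all } x\in X\},\qquad X^+=X\cup X^\perp,\qquad \st(s)=\{u\in S\mid m_{s,u}<\infty\}.$$

\begin{defi}[Nearly even matrices]\label{def:ne}
Let $e$ be an odd edge. Delete from $\G$ the vertices of $e^\perp$ and the edge $e$, keeping its two ends. The connected components containing these ends are the \emph{sides} of $e$. If they are distinct, $e$ is a \emph{bridge}.

The matrix $\G$ is \emph{nearly even} if every odd edge is a bridge, and one can choose a side of each odd edge so that every vertex lies in only finitely many of the chosen sides.
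\end{defi}

\begin{defi}[Normal matrices]
An end $y$ of an edge $e$ is \emph{pendant} if $\st(y)=e^+$. A \emph{pseudo-transposition} is a pendant end of an edge labelled $4k+2$ with $k\ge1$. The matrix $\G$ is \emph{normal} if it has no pseudo-transposition and every odd edge has a pendant end.
\end{defi}

Even matrices are nearly even. So are labelled forests, and the usual types of graph products of finite dihedral groups and groups of order $2$. Right-angled matrices are normal.

The first part collects preliminaries. In the second we attach to a nearly even matrix $\G$ a normal matrix $\G^\natural$. It is given by explicit formulas, which turn each tree of odd edges into a star and then split the pseudo-transpositions. We then prove the main result.

\begin{theo*}[Section \ref{sec:main}, Theorem \ref{th:main}]
Let $\G$ and $\G'$ be Coxeter matrices of arbitrary rank, with $\G$ nearly even. Then $W(\G)\cong W(\G')$ if and only if $\G'$ is nearly even and $\G^\natural\cong\G'^\natural$.
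\end{theo*}

The third part deals with rigidity. Call a vertex \emph{right-angled} if every edge containing it has label $2$.

\begin{theo*}[Section \ref{sec:rigid}, Theorem \ref{th:rigid}]
Let $\G$ be nearly even. Then $W(\G)$ is rigid if and only if $\G$ has no pseudo-transposition and every odd edge $e$ satisfies:
\begin{itemize}
\item[\rm(R1)] no right-angled vertex $z$ has $\st(z)=e^+$;
\item[\rm(R2)] at most one component of the graph induced on $S\setminus e^+$ contains a neighbour of an end of $e$.
\end{itemize}
\end{theo*}

For right-angled matrices these conditions are empty, and we recover Castella's theorem. In the fourth part we determine which Coxeter matrices define even groups (Theorem \ref{th:even}). The examples at the end exhibit the infinite rank phenomena mentioned above.

\section{Preliminaries.}

\subsection{Generalities on Coxeter groups.}

Let $S$ be a Coxeter set of $W$. For $X\subseteq S$ put $W_X=\langle X\rangle$. The conjugates of these subgroups are \emph{parabolic}, and $X$ is \emph{spherical} if $W_X$ is finite. In that case $w_X$ is the longest element of $W_X$. If $e$ is an odd edge, conjugation by the involution $w_e$ exchanges its ends. We write $R$ for the set of \emph{reflections}, the conjugates of elements of $S$. We write ${}^gx=gxg^{-1}$, and $e\perp f$ for $e\subseteq f^\perp$.

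We use the following standard facts; see [B] and [Da], and [De] for (F3). They pass from finite to arbitrary rank because $W$ is the directed union of the $W_X$ with $X$ finite.
\begin{itemize}
\item[(F1)] The set $X$ is a Coxeter set of $W_X$, with reflections $R\cap W_X$. Each $w\in W$ has a finite \emph{support} in $S$, and $w\in W_X$ if and only if this support lies in $X$. An element of $S$ normalizes $W_X$ if and only if it lies in $X^+$. Two elements of $S$ are conjugate if and only if a path of odd edges joins them.
\item[(F2)] Each finite subgroup $H$ lies in a smallest finite parabolic subgroup $P(H)$. The parabolic subgroups contained in a finite $W_X$ are those of $(W_X,X)$.
\item[(F3)] If $X,Y$ are spherical and $W_X,W_Y$ are conjugate, then $Y$ is reached from $X$ by steps $I\mapsto (I\cup\{s\})\setminus\{w_Ksw_K\}$, where $s\notin I$ and the irreducible component $K$ of $s$ in $I\cup\{s\}$ is spherical.
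\item[(F4)] If $S=X\cup Y$ and no edge joins $X\setminus Y$ to $Y\setminus X$, then $W=W_X*_{W_{X\cap Y}}W_Y$.
\end{itemize}

Say that $W$ is of \emph{dihedral type} if the irreducible spherical subsets of $S$ have at most two elements. The groups of types $A_3,B_3,H_3$ are not metabelian, so this means that all finite subgroups of $W$ are metabelian. It therefore does not depend on $S$.

In such a group, a \emph{base} with label $m$ is a conjugate of some $W_e$, where $e$ is an edge with $m_e=m\ge3$. By (F3), the edge $e$ is determined by the conjugacy class of the base, since every step has $K=\{s\}$.

\begin{rema}\label{rem:pendant}
Let $y$ be a pendant end of an edge $e=\{x,y\}$ with $m_e\ge3$. Then $\st(y)\subseteq\st(x)$, and all other edges at $y$ have label $2$. Let $y'$ be a pendant end of another edge $f$ with $m_f\ge3$. If $y$ and $y'$ are adjacent, then $e\perp f$. Indeed $y'\in e^\perp$, so both ends of $e$ are joined to $y'$ by edges labelled $2$, and hence lie in $f^\perp$.
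\end{rema}

\subsection{Blowing up.}

The following is the simultaneous form of a well-known operation; see [Mi] and [HM].

\begin{defi}[Blow-up]
Let $E$ be a set of edges $e=\{x_e,\tau_e\}$ with labels of the form $4k+2\ge6$ and with $\tau_e$ pendant. By Remark \ref{rem:pendant}, the $\tau_e$ are distinct and none of them is an $x_f$. Replace each $\tau_e$ by two vertices $y_e,z_e$. Let $p$ send these to $\tau_e$ and fix the other vertices. The \emph{blow-up} of $\G$ along $E$ has entries
$$m'_{x_e,y_e}=m_e/2,\qquad m'_{x_e,z_e}=m'_{y_e,z_e}=2,\qquad m'_{a,b}=m_{p(a),p(b)}\ \text{ for all other pairs}.$$
It is \emph{full} if $E$ contains every edge with a label $4k+2\ge 6$ and a pendant end.
\end{defi}

\begin{propo}\label{prop:blow}
\begin{enumerate}
\item A blow-up does not change the group. In it, $y_e$ is a pendant end of the odd edge $\{x_e,y_e\}$, and $z_e$ is right-angled with $\st(z_e)=\{x_e,y_e\}^+$.
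\item If every odd edge of $\G$ has a pendant end, a full blow-up of $\G$ is normal.
\item Conversely, let $E$ be a set of odd edges $e=\{x_e,y_e\}$ of a matrix, with $y_e$ pendant. Suppose there are distinct right-angled vertices $z_e$ with $\st(z_e)=e^+$. Then this matrix is a blow-up of the one obtained by merging each pair $y_e,z_e$ into a vertex $\tau_e$ with $m_{x_e,\tau_e}=2m_e$.
\end{enumerate}
\end{propo}

\begin{proof}
The dihedral group $W_e$ is $\langle x_e,y_e\rangle\times\langle z_e\rangle$, where $y_e=\tau_ex_e\tau_e$ and $z_e=w_e$. Let $S_0$ be $S$ without the $\tau_e$. Consider the group generated by $W_{S_0}$ and the $W_e$, glued along the $x_e$, subject to $[W_e,u]=1$ for $u\in S_0\cap e^\perp$ and $[W_e,W_f]=1$ for $e\perp f$. Since the $\tau_e$ are pendant, Remark \ref{rem:pendant} shows that both Coxeter presentations are equivalent to this one. The rest of 1 is read off the entries.

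Let $f\notin E$ be an edge of $\G$ with $m_f\ge3$. It contains no $\tau_e$. If it contains $x_e$, its other end is not adjacent to $\tau_e$. So the blow-up replaces $f^+$, and the stars of the ends of $f$, by their preimages under $p$. An end of $f$ is thus pendant after the blow-up if and only if it was pendant before. Together with 1, this gives 2.

In 3, the vertices $y_e$ and $z_e$ have the same entry, $2$ or $\infty$, with each vertex other than $x_e,y_e,z_e$. So the merged matrix is well defined. Its vertex $\tau_e$ is pendant, and blowing up restores the given entries.
\end{proof}

\subsection{The nearly even case.}

In this section all odd edges of $\G$ are bridges. Then $W$ is of dihedral type, because a triangle of type $A_3$, $B_3$ or $H_3$ has an edge labelled $3$ which is not a bridge.

If $U$ is a side of $e$, we write $U^\op$ for the other side. An odd edge $f\ne e$ meets at most one of them. By definition,
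\begin{equation}\label{eq:exit}
\text{if $u\in U$ and $v\notin U$ are adjacent, then $v\in e^\perp$ or $\{u,v\}=e$.}
\end{equation}

\begin{lem}\label{lem:nest}
Let $e\neq f$ be odd edges with $e\not\perp f$. Let $U$ be a side of $e$ disjoint from $f$, and let $V$ be a side of $f$. If $e$ meets $V$, then $U\subseteq V$. Otherwise no vertex of $U$ is equal or adjacent to a vertex of $V$.
\end{lem}

\begin{proof}
Choose $v\in f\setminus e^\perp$. A vertex of $U\cap f^\perp$ would be joined to $v$ by an even edge, contrary to (\ref{eq:exit}). So $U$ is connected and disjoint from $f^+$. By (\ref{eq:exit}) for $V$, it lies in $V$ as soon as one of its vertices is equal or adjacent to a vertex of $V$. Since $U$ contains an end of $e$, this happens if and only if $e$ meets $V$.
\end{proof}

Say that a side $U$ of $e$ and a side $V$ of $f\ne e$ \emph{face each other} if $e$ meets $V$ and $f$ meets $U$. Then $e\not\perp f$, and Lemma \ref{lem:nest} gives
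\begin{equation}\label{eq:face}
U^\op\subseteq V\qquad\text{and}\qquad V^\op\subseteq U .
\end{equation}

\begin{defi}[Orientations]
An \emph{orientation} is a choice of a side $U_e$ of each odd edge $e$. We then write $e=\{x_e,y_e\}$ with $y_e\in U_e$. The orientation is \emph{point-finite} if each vertex lies in $U_e$ for only finitely many $e$. It is \emph{coherent} if no two of the $U_e$ face each other.
\end{defi}

\begin{propo}\label{prop:orient}
Suppose that all odd edges of $\G$ are bridges.
\begin{enumerate}
\item If $\G$ is nearly even, it has a coherent point-finite orientation.
\item If $S$ is countable, then $\G$ is nearly even if and only if any two vertices lie in opposite sides of only finitely many odd edges.
\end{enumerate}
\end{propo}

\begin{proof}
Well-order $S$. Let $n(e)$ be the least vertex lying in a side of $e$, and let $V_e$ be the side not containing it. If $V_e$ and $V_f$ faced each other, (\ref{eq:face}) would give $n(e)\in V_f$, so $n(f)<n(e)$, and likewise $n(e)<n(f)$. Hence $(V_e)$ is coherent.

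The condition in 2 is clearly necessary. Conversely, take a well-order of type at most $\omega$. If $u\in V_e$, then $e$ separates $u$ from one of the finitely many vertices before $u$. So the condition makes $(V_e)$ point-finite.

For 1, let $(U_e)$ be point-finite. Let $K$ be the set of those $e$ for which $U_e$ faces some $U_f$, and choose such an $f=f(e)\in K$. The map $e\mapsto f(e)$ has finite fibres, since $f(e)$ meets $U_e$. Also $U_e^\op\subseteq U_{f(e)}$. So replacing $U_e$ by $V_e$ for all $e\in K$ gives a point-finite orientation.

Suppose that two of its sides face each other. By the coherence of $(V_e)$ and the definition of $K$, they are $U_e^\op$ with $e\in K$ and $U_g$ with $g\notin K$. By (\ref{eq:face}) we have $U_e\subseteq U_g$, so $f(e)$ meets $U_g$. Moreover $g$ meets $U_e^\op\subseteq U_{f(e)}$. Thus $U_g$ faces $U_{f(e)}$, contrary to $g\notin K$.
\end{proof}

\section{Tools.}

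\subsection{Straightening.}\label{sec:straight}

Let $\G$ be nearly even, with a coherent point-finite orientation. We shall perform at once a diagram twist, in the sense of [BMMN], along every odd edge. Twisting a single edge to make one of its ends pendant is the basic step of [Mi]. With infinitely many edges one must prove that the resulting elements still generate $W$, and we do so by writing down an inverse map.

Write $e<f$ if $e\ne f$ and $e$ meets $U_f$. Coherence and Lemma \ref{lem:nest} then give $U_e\subseteq U_f\setminus\{y_f\}$, so $<$ is a strict partial order. For a vertex $u$ and an odd edge $e$, put
$$A(u)=\{f\mid u\in U_f\},\qquad A(e)=\{f\mid e<f\}.$$
We have $A(y_e)=A(e)\cup\{e\}$ and $A(x_e)\subseteq A(e)$. All these sets are finite and upward closed.

By coherence the $y_e$ are distinct. Call the remaining vertices \emph{roots}. If $x_e=y_f$, then $e<f$. So from any vertex $u$, the steps $y_e\mapsto x_e$ lead to a root $\rho(u)$ after finitely many steps. The fibres of $\rho$ are the components of the graph formed by the odd edges.

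Call a finite upward closed set $A$ of odd edges \emph{admissible} if $e\perp f$ for any two distinct incomparable $e,f\in A$. Let $g(A)$ be the product of the $w_e$, $e\in A$, with larger edges to the left of smaller ones. Any two such orderings differ by exchanges of adjacent incomparable factors, so $g(A)$ is well defined. If $A'\subseteq A$ is upward closed, then
\begin{equation}\label{eq:factor}
g(A)\in g(A')\,\langle w_f\mid f\in A\setminus A'\rangle .
\end{equation}

\begin{lem}\label{lem:adm}
If $u,v$ are equal or adjacent, then $A(u)\cup A(v)$ is admissible. Moreover, for odd edges $e,f,h$:
\begin{itemize}
\item[\rm(a)] if $\{u,v\}$ is an even edge and $f\in A(v)\setminus A(u)$, then $u\in f^\perp$;
\item[\rm(b)] if $f\in A(e)\setminus A(x_e)$, then $x_e\in f^\perp$;
\item[\rm(c)] if $v\in e^\perp$, then $v\in f^\perp$ for $f\in A(e)\setminus A(v)$, and $e\perp f$ for $f\in A(v)\setminus A(e)$;
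\item[\rm(d)] if $e\perp h$ and $f\in A(h)\setminus A(e)$, then $e\perp f$.
\end{itemize}
\end{lem}

\begin{proof}
Admissibility follows from the last assertion of Lemma \ref{lem:nest}. Statements (a) and (b) follow from (\ref{eq:exit}) for $U_f$, applied to the edges $\{u,v\}$ and $e$. The first half of (c) is (a) for the edge $\{v,y_e\}$. In the second half, $f\ne e$ because $v\notin U_e$. So both ends of $e$ lie outside $U_f$, and (a) applies to each of them. Finally (d) follows from (c) with $v=y_h$.
\end{proof}

Put $g_u=g(A(u))$, $g_e=g(A(e))$ and $\hat u={}^{g_u}u$. By (b) and (\ref{eq:factor}),
\begin{equation}\label{eq:hat}
\hat x_e={}^{g_e}x_e={}^{g_ew_e}y_e=\hat y_e ,
\end{equation}
so $\hat u$ depends only on $\rho(u)$. If $\{u,v\}$ is an even edge, (a) and (\ref{eq:factor}) show that $g(A(u)\cup A(v))$ conjugates the pair $(u,v)$ to $(\hat u,\hat v)$. Hence $\rho(u)\ne\rho(v)$, and the label of this edge depends only on $\rho(u)$ and $\rho(v)$. The next definition therefore makes sense.

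\begin{defi}[Straightening]
The matrix $\G^\flat$ on $S$ has the following edges, and no others:
\begin{itemize}
\item $\{\rho(u),\rho(v)\}$ with label $m_{u,v}$, for each even edge $\{u,v\}$ of $\G$;
\item $\{\rho(y_e),y_e\}$ with label $m_e$, for each odd edge $e$;
\item $\{y_e,\rho(v)\}$ with label $2$, for each odd edge $e$ and each $v\in e^\perp$;
\item $\{y_e,y_h\}$ with label $2$, for odd edges $e\perp h$.
\end{itemize}
\end{defi}

In $\G^\flat$, the vertex $y_e$ is a pendant end of $\{\rho(y_e),y_e\}$. Indeed, its neighbours of the third and fourth kinds are joined to $\rho(y_e)$ by edges labelled $2$, of the first and third kinds respectively.

\begin{propo}\label{prop:straight}
The groups $W=W(\G)$ and $\overline W=W(\G^\flat)$ are isomorphic.
\end{propo}

\begin{proof}
Write $\bar u$ for the generators of $\overline W$. Put $\psi(\bar r)=\hat r$ for each root $r$, and $\psi(\bar y_e)={}^{g_e}y_e$. We have just checked the relations of the first two kinds. For the third and fourth kinds, (c), (d) and (\ref{eq:factor}) show that the two images are the conjugates of $(y_e,v)$ by $g(A(e)\cup A(v))$, respectively of $(y_e,y_h)$ by $g(A(e)\cup A(h))$. So they commute, and $\psi$ extends to a homomorphism $\overline W\to W$.

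Define $\iota_e:W_e\to\overline W$ by $x_e\mapsto\overline{\rho(x_e)}$ and $y_e\mapsto\bar y_e$. Its image commutes with $\overline{\rho(v)}$ if $v\in e^\perp$, and with the image of $\iota_h$ if $e\perp h$. We may thus define $\bar g(A)$, $\bar g_u$, $\bar g_e$ as before, using $\iota_e(w_e)$ in place of $w_e$, and the analogue of (\ref{eq:factor}) holds. Put
$$\varphi(u)={}^{\bar g_u}\overline{\rho(u)}\qquad(u\in S).$$
For an even edge $\{u,v\}$, (a) shows that $(\varphi(u),\varphi(v))$ is conjugate to $(\overline{\rho(u)},\overline{\rho(v)})$. For an odd edge $e$, (b) gives $\varphi(x_e)={}^{\bar g_e}\iota_e(x_e)$, while $\bar g_{y_e}=\bar g_e\iota_e(w_e)$ gives $\varphi(y_e)={}^{\bar g_e}\iota_e(y_e)$. So $\varphi$ extends to a homomorphism $W\to\overline W$. Using (\ref{eq:hat}), we have
\begin{equation}\label{eq:local}
\varphi(w)={}^{\bar g_e}\iota_e(w),\qquad \psi(\iota_e(w))={}^{g_e}w\qquad(w\in W_e).
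\end{equation}

We claim that $\psi(\bar g(A))=g(A)^{-1}$ and $\varphi(g(A))=\bar g(A)^{-1}$ for every admissible $A$. This is clear if $A$ is empty. Otherwise let $e$ be minimal in $A$ and put $A'=A\setminus\{e\}$. Each $f\in A'\setminus A(e)$ is incomparable with $e$, so $f\perp e$. Hence ${}^{g_e}w_e={}^{g(A')}w_e$. By induction and (\ref{eq:local}),
$$\psi(\bar g(A))=g(A')^{-1}\cdot{}^{g(A')}w_e=w_e\,g(A')^{-1}=g(A)^{-1}.$$
The computation for $\varphi$ is the same.

The claim gives $\psi\varphi(u)={}^{g_u^{-1}}\hat u=u$ for all $u\in S$. It also gives $\varphi\psi(\bar r)={}^{\bar g_r^{-1}}\varphi(r)=\bar r$ for roots $r$, and $\varphi\psi(\bar y_e)={}^{\bar g_e^{-1}}\varphi(y_e)=\bar y_e$. So $\varphi$ and $\psi$ are mutually inverse.
\end{proof}

\begin{defi}[Normal form]
Let $\G^\natural$ be a full blow-up of $\G^\flat$.
\end{defi}

By Propositions \ref{prop:blow} and \ref{prop:straight}, $\G^\natural$ is a normal type of $W(\G)$. Proposition \ref{prop:unique} below shows that, up to isomorphism, it does not depend on the choices made.

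\subsection{Cells and kernels.}

Let $W$ be of dihedral type, with two Coxeter sets $S,S'$ and sets of reflections $R,R'$.

\begin{defi}[Cells, kernels]
A subgroup of $W$ is \emph{closed} if it is the intersection of a nonempty family of maximal locally finite subgroups. The \emph{cell} $C(x)$ of an element $x$ of finite order is the smallest closed subgroup containing it. The \emph{kernel} of $x$ is the set of elements having the same cell.
\end{defi}

\begin{comm}
These notions do not refer to a Coxeter set. The cell is the locally finite continuation of [MN], which extends the finite continuation of [FHM]. The names, and the dimension count in Lemma \ref{lem:count}, are adapted from [Ca], which builds on [T]. In finite rank, Lemma \ref{lem:match} is essentially a case of the matching theorems of [Mi] and [MRT].
\end{comm}

If $G$ is maximal locally finite, the union of the $P(H)$ over the finite subgroups $H\le G$ is a locally finite group, so it equals $G$. Thus every closed subgroup $G$ contains $P(H)$ for each finite $H\le G$, and is a directed union of finite parabolic subgroups. In a finite parabolic subgroup, the bases are exactly the nonabelian irreducible factors. It follows that $G$ is the restricted direct product of the bases it contains and of the groups generated by its central reflections. Each reflection in $G$ lies in one of these factors. The same holds for $S'$.

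\begin{lem}\label{lem:match}
For each base $B$ of $S$ there is a unique base $B'$ of $S'$ with $[B,B]=[B',B']$. Their labels are equal, or one is odd and the other is its double. A closed subgroup $G$ contains $B$ if and only if it contains $B'$, and then $B\,Z(G)=B'Z(G)$.
\end{lem}

\begin{proof}
Let $G\supseteq B$ be closed, and let $c$ generate the rotation subgroup of $B$. The conjugacy class of $c$ in $G$ has two elements. So in the decomposition of $G$ given by $S'$, exactly one coordinate of $c$ is noncentral; let $B'$ be the corresponding base. The other coordinates have order at most $2$. Hence $[B,B]=\langle c^2\rangle\subseteq B'\cap[G,G]=[B',B']$. By symmetry $[B',B']$ lies in the derived group of a base of $S$ in $G$, which must be $B$. This gives equality.

A base is the parabolic closure of its derived group. This proves uniqueness, and shows that $B$ and $B'$ lie in the same closed subgroups. The derived group of a base with label $m$ has order $m/\gcd(m,2)$, whence the statement on labels.

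If $B_1\ne B$ is another base of $S$ in $G$, then $[B,B_1']\subseteq B\cap[B_1',B_1']\subseteq B\cap B_1=1$. So $B\subseteq B'Z(G)$, and we conclude by symmetry.
\end{proof}

Call a reflection $r$ \emph{right-angled} if it lies in no base, that is, if it is conjugate to a right-angled vertex. Call it \emph{tied} if $r\in B\subseteq C(r)$ for some base $B$, and \emph{free} if it is neither right-angled nor tied. A tied reflection lies in only one base: a closed subgroup containing a second one would contain both, and distinct bases of a closed subgroup intersect trivially.

\begin{lem}\label{lem:free}
Let $r\in R$ be free, with kernel $N$. Then $N\cap R=\{r\}$, and $N\cap R'$ consists of a single reflection $r'$, which is free. If a base $B$ contains $r$, then $B'$ contains $r'$.
\end{lem}

\begin{proof}
Let $B\ni r$ be a base, let $G\supseteq B$ be closed, and put $C=C(r)\subseteq G$. Then $C\cap B$ is a proper parabolic subgroup of $B$, so it is $\langle r\rangle$. In particular $B$ does not normalize $C$. The centralizer of any element of $N$ normalizes $C$. So no element of $N$ is centralized by $B$ or, by Lemma \ref{lem:match}, by $B'$. Therefore $N\cap R=\{r\}$ and $N\cap R'\subseteq B'$.

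The group $C$ is generated by $C\cap R'$ and is not centralized by $B'$, so it contains a reflection $r'$ of $B'$. Since $B'\not\subseteq C$, we have $C\cap B'=\langle r'\rangle$, and $r'$ is free. In the same way $C(r')$ contains a reflection of $B$. As $C(r')\subseteq C$, this reflection is $r$. Hence $r'\in N$.
\end{proof}

By symmetry, $r\mapsto r'$ is a bijection between the free reflections of $R$ and those of $R'$. It commutes with conjugation and maps the free reflections of $B$ onto those of $B'$.

\begin{lem}\label{lem:label}
Suppose that $S$ has no pseudo-transposition. Then all reflections in a base of $S$ with label $4k+2$ are free. For every base $B$ of $S$, the label of $B$ is at most that of $B'$.
\end{lem}

\begin{proof}
Suppose that a base contains a tied reflection. After conjugation, the base is $W_e$ and the reflection is an end $y$ of $e$. For $u\in\st(y)$, a closed subgroup containing $u$ and $y$ contains $W_e$. So $e\cup\{u\}$ is spherical, and $u\in e^+$. Thus $y$ is pendant, which proves the first assertion.

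If the label of $B$ exceeded that of $B'$, it would have the form $4k+2$. Then $r\mapsto r'$ would inject the $4k+2$ reflections of $B$ into the $2k+1$ reflections of $B'$.
\end{proof}

\begin{lem}\label{lem:count}
If neither $S$ nor $S'$ has a pseudo-transposition, then each kernel $N$ contains the same number of right-angled reflections of $R$ as of $R'$.
\end{lem}

\begin{proof}
If $N$ contains a free reflection, both numbers are zero by Lemma \ref{lem:free}. Assume it contains none, and let $C$ be its cell. A reflection in $N$ is then right-angled if and only if it is central in $C$.

Let $C^\star$ be generated by the proper closed subgroups of $C$. It is also generated by $(R\cap C)\setminus N$. So $C/C^\star[C,C]$ is an $\mathbb F_2$-vector space, with a basis indexed by the $C$-conjugacy classes in $R\cap N$.

The centre $Z(C)$ is generated by the central reflections and by the central involutions of the bases $B\subseteq C$ with even label. If $4$ divides the label, this involution lies in $[B,B]$. If the label is $4k+2$, the reflections of $B$ are free, so $B\subseteq C^\star$. Hence the number of right-angled reflections in $R\cap N$ is the dimension of the image of $Z(C)$ in $C/C^\star[C,C]$. This cardinal does not depend on the Coxeter set.
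\end{proof}

\begin{propo}\label{prop:unique}
Any two normal types of a Coxeter group are isomorphic.
\end{propo}

\begin{proof}
Let $S,S'$ have normal types. An odd edge with a pendant end is a bridge, so $W$ is of dihedral type. By Lemma \ref{lem:label}, $B$ and $B'$ always have the same label.

\emph{Step 1: reading the matrix from the group.} Choose a pendant end $y_e$ of each odd edge of $S$, and call the other vertices roots. By Remark \ref{rem:pendant}, the odd edges form disjoint stars centred at roots. So each vertex $u$ is conjugate to exactly one root $\rho(u)$, and $\st(u)\subseteq\st(\rho(u))$. Both ends of an even edge with label greater than $2$ are roots.

Attach to each root its conjugacy class, and to $y_e$ the conjugacy class of $W_e$. This identifies $S$ with the disjoint union of the set of classes of reflections and the set of classes of bases with odd label. For distinct $a,b\in S$ we claim:
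\begin{itemize}
\item[(i)] $m_{a,b}=m$ with $3\le m<\infty$ if and only if either $a,b$ are classes of reflections meeting a common base with label $m$, or one is a class of bases with odd label $m$ and the other is the class of their reflections;
\item[(ii)] $m_{a,b}<\infty$ if and only if the two classes have representatives in a common closed subgroup.
\end{itemize}
Assertion (i) follows from the preceding description. If $a,b$ are adjacent, their standard representatives generate a finite group, by the definition of a pendant end and Remark \ref{rem:pendant}. Conversely, suppose that representatives lie in a closed subgroup. They generate a finite group, which we may assume lies in a finite $W_J$. If $a=y_e$, then $e\subseteq J$, because a base determines its edge. If $a$ is a root, then $J$ contains some $u$ with $\rho(u)=a$. In both cases there is $u\in J$ with $\st(u)\subseteq\st(a)$. Likewise there is $v\in J$ with $\st(v)\subseteq\st(b)$. Then $v\in\st(a)$, so $a\in\st(v)\subseteq\st(b)$. This proves (ii).

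\emph{Step 2: matching the classes of reflections.} We construct a bijection $\beta$ from the conjugacy classes in $R$ to those in $R'$ with two properties: $a$ and $\beta(a)$ have representatives with the same cell, and $a$ meets a base $B$ if and only if $\beta(a)$ meets $B'$.

For free reflections, use $r\mapsto r'$.

For tied reflections, pick one base $B$ in each conjugacy class. The bases $B$ and $B'$ have the same label and the same number of free reflections. So they have the same number of classes of tied reflections, and we match these arbitrarily. This is well defined on $W$-classes, since a tied reflection lies in only one base and, by Step 1, distinct classes of reflections of $B$ are not conjugate in $W$. The cell of a tied reflection of $B$ or $B'$ is the smallest closed subgroup containing $B$, or equivalently $B'$.

For right-angled reflections, pick one kernel in each conjugacy class of kernels and use Lemma \ref{lem:count}. Two distinct right-angled reflections of $R$ in a kernel are not conjugate. Indeed, after conjugation into a finite $W_J$ they are central reflections of $W_J$, hence distinct right-angled vertices. The same holds for $R'$, so we again obtain a bijection of classes.

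By Step 1, $\beta$ and $B\mapsto B'$ together give a bijection $S\to S'$. It preserves the conditions in (i) and (ii), hence all the entries of the matrix.
\end{proof}

\subsection{Actions on trees.}

For even groups of finite rank, Mihalik [Mi] proved that the odd edges of every type are bridges. The following argument gives this in any rank, together with the finiteness condition of Definition \ref{def:ne}.

\begin{propo}\label{prop:tree}
If $W$ has a normal type, then all its types are nearly even.
\end{propo}

\begin{proof}
Let $S'$ be a Coxeter set of normal type, so that $W$ is of dihedral type. Let $S$ be any Coxeter set and $e=\{x,y\}$ an odd edge of $S$. Put $D=\langle xy\rangle=[W_e,W_e]$. By Lemma \ref{lem:match}, and Lemma \ref{lem:label} applied to $S'$, the group $D$ is conjugate to $D'=[W_{e'},W_{e'}]$ for an odd edge $e'$ of $S'$. Let $s=s(e)$ be a pendant end of $e'$. By (F4),
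$$W=W_{e'^+}*_{W_{e'^+\setminus\{s\}}}W_{S'\setminus\{s\}} .$$
Let $W$ act on the Bass--Serre tree of this splitting [Se], and let $o$ be the vertex given by the trivial coset of $W_{S'\setminus\{s\}}$.

The group $D'$ is normal in $W_{e'^+}$ and is not contained in the edge group. So it fixes exactly one vertex, whose stabilizer is its normalizer. Hence $D$ also fixes exactly one vertex $v$, with stabilizer $N_W(D)$, and $v\ne o$. Since $W_e=P(D)$, the elements of $S$ fixing $v$ are those of $e^+$, by (F1).

For a vertex $w\ne v$ of the tree, let $d(w)$ be the first edge of the path from $v$ to $w$. For $u\in S\setminus e^+$, the fixed subtree of $u$ is nonempty and avoids $v$, so $d$ takes a constant value $d(u)$ on it. Adjacent elements of $S$ generate a finite group and therefore fix a common vertex. It follows that:
\begin{itemize}
\item $d(u)=d(u')$ if $u,u'\in S\setminus e^+$ are adjacent;
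\item an end of $e$ adjacent to $u\in S\setminus e^+$ fixes $d(u)$.
\end{itemize}
No edge at $v$ is fixed by both $x$ and $y$, since it would be fixed by $D$. So no path in $S\setminus e^+$ joins a neighbour of $x$ to a neighbour of $y$. Thus $e$ is a bridge.

At least one end of $e$, say $y$, does not fix $d(o)$. Let $U_e$ be its side. Then $y$ does not fix $o$. For any other $u\in U_e$, the edge $d(u)$ is fixed by $y$, so $d(u)\ne d(o)$ and $u$ does not fix $o$ either. Hence $s(e)$ belongs to the $S'$-support of every $u\in U_e$.

Finally, $e\mapsto s(e)$ is injective. Indeed $s(e)$ lies on only one odd edge $e'$, which determines the conjugacy class of $D$, hence that of $W_e$, hence $e$. Supports are finite, so the orientation $(U_e)$ is point-finite.
\end{proof}

\subsection{Main theorem.}\label{sec:main}

\begin{theo}\label{th:main}
For a Coxeter group $W$ of arbitrary rank, the following are equivalent:
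\begin{enumerate}
\item some type of $W$ is nearly even;
\item every type of $W$ is nearly even;
\item $W$ has a normal type.
\end{enumerate}
The normal type is then unique up to isomorphism. Consequently, if $\G$ is nearly even and $\G'$ is any Coxeter matrix, then $W(\G)\cong W(\G')$ if and only if $\G'$ is nearly even and $\G^\natural\cong\G'^\natural$.
\end{theo}

\begin{proof}
The construction of $\G^\natural$ shows that 1 implies 3. Proposition \ref{prop:tree} shows that 3 implies 2, and 2 implies 1 trivially. Uniqueness is Proposition \ref{prop:unique}. The last assertion follows, since $\G^\natural$ and $\G'^\natural$ are normal types of $W(\G)$ and $W(\G')$.
\end{proof}

\section{On the rigidity of nearly even Coxeter groups.}\label{sec:rigid}

\begin{theo}\label{th:rigid}
Let $\G$ be nearly even, of arbitrary rank. Then $W(\G)$ is rigid if and only if $\G$ has no pseudo-transposition and all its odd edges satisfy conditions {\rm(R1)} and {\rm(R2)} of the introduction.
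\end{theo}

\begin{proof}
Suppose that $W(\G)$ is rigid. Then all its types are normal, by Theorem \ref{th:main}. In particular $\G$ has no pseudo-transposition. Let $e=\{x,y\}$ be an odd edge with $y$ pendant. If (R1) failed, Proposition \ref{prop:blow}(3) would give a type with a pseudo-transposition. If (R2) failed, two components $K\neq K'$ of $S\setminus e^+$ would contain neighbours of $x$. We have $W=W_{K\cup e^+}*_{W_{e^+}}W_{S\setminus K}$, and conjugation by $w_e$ preserves the first factor and permutes $e^+$. So $(S\setminus K)\cup w_eKw_e$ is a Coxeter set; this is a twist of [BMMN]. In its type, each end of $e$ has a neighbour outside $e^+$. That type is not normal, a contradiction.

Conversely, assume the conditions. Since each odd edge is a bridge, (R2) gives it a pendant end. So $\G$ is normal. Let $\Delta$ be any type of $W(\G)$. It is nearly even, and $\Delta^\natural\cong\G$. By (R1) and Proposition \ref{prop:blow}(1), the blow-up of $\Delta^\flat$ is trivial. Hence $\Delta^\flat\cong\G$, for any coherent point-finite orientation of $\Delta$.

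We may choose this orientation so that $U_e=\{y_e\}$ whenever $e$ has a pendant end. Indeed, a one-point side meets no other odd edge, so switching to such sides preserves coherence and point-finiteness. If all the $U_e$ are singletons, then $\Delta^\flat=\Delta$ by Remark \ref{rem:pendant}, and we are done.

Otherwise, since $e<f$ implies $U_e\subsetneq U_f$ and $A(e)$ is finite, there is a maximal odd edge $f$ with $U_f\ne\{y_f\}$. Neither end of $f$ is pendant, so $x_f$ and $y_f$ have neighbours $a$ and $b$, respectively, outside $f^+$. By maximality, $f$ is disjoint from $U_h$ for all $h\ne f$. In particular $x_f$ is a root, and $f$ is also an edge of $\Delta^\flat$. We compare the two graphs.

First, if $y_h\in f^\perp$, then $f\perp h$ by (\ref{eq:exit}). So $\rho(f^\perp)\subseteq f^\perp$, and $f^\perp$ is the same set in $\Delta$ and in $\Delta^\flat$. Moreover the fibre of $\rho$ over a root outside $f^+$ avoids $f^+$. Inspecting the four kinds of edges, we see that two vertices outside $f^+$ which are adjacent in $\Delta^\flat$ are joined in $\Delta$ by a path avoiding $f^+$.

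Second, each $c\in\{a,b\}$ is adjacent to $x_f$ in $\Delta^\flat$. This is clear if $c$ is a root. If $c=y_h$, then by (\ref{eq:exit}) some end of $f$ equals $x_h$ or lies in $h^\perp$, and either case gives the required edge.

By (R2) for $\Delta^\flat$, the vertices $a$ and $b$ are therefore joined in $\Delta$ by a path avoiding $f^+$. This is impossible, since $f$ is a bridge of $\Delta$.
\end{proof}

\section{The even Coxeter groups.}

\subsection{Their types.}

\begin{theo}\label{th:even}
The following hold in arbitrary rank.
\begin{enumerate}
\item The group $W(\G)$ is even if and only if $\G$ is nearly even and, in $\G^\natural$, one can assign to the odd edges $e$ distinct right-angled vertices $z_e$ with $\st(z_e)=e^+$.
\item If $\Delta$ is an even matrix, the types of $W(\Delta)$ are exactly the nearly even matrices $\G$ for which $\G^\natural$ is isomorphic to a full blow-up of $\Delta$.
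\item If $\Delta$ is an even matrix, $W(\Delta)$ is rigid if and only if $\Delta$ has no pseudo-transposition.
\end{enumerate}
\end{theo}

\begin{proof}
An even matrix $\Delta$ is nearly even and equals $\Delta^\flat$. So 2 and 3 follow from Theorems \ref{th:main} and \ref{th:rigid}. The condition in 1 is necessary by 2 and Proposition \ref{prop:blow}(1). It is sufficient by Proposition \ref{prop:blow}(3), applied to all the odd edges of $\G^\natural$.
\end{proof}

\subsection{Conclusion.}

When one of two Coxeter matrices is nearly even, deciding whether their groups are isomorphic amounts to testing Definition \ref{def:ne} on the other matrix and comparing two explicit labelled graphs. In finite rank, the test only asks that the odd edges be bridges. In countable rank, one adds the condition on pairs of vertices in Proposition \ref{prop:orient}(2). Examples \ref{ex:count} and \ref{ex:gap} show that neither simplification extends to the next cardinality. We do not solve the isomorphism problem for two matrices of which neither is nearly even.

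\section*{Examples.}

\begin{ex}
Let $\Delta$ be the type of the restricted direct product of countably many copies of $W(I_2(6))$, and let $\Delta'$ have one additional factor $A_1$. Both matrices are even, and they are not isomorphic. Both normal forms consist of countably many factors $I_2(3)$ and countably many factors $A_1$, so the groups are isomorphic (compare [N]). Thus Bahls' uniqueness theorem fails in infinite rank, although the normal type remains unique.
\end{ex}

\begin{ex}
Let $\G$ be a tree with $\kappa$ edges, all labelled $3$, where $\kappa$ is infinite. Its normal form is the star with $\kappa$ edges. Conversely, a nearly even matrix with this normal form has a single root, hence no even edge. It is therefore a connected graph all of whose edges are bridges. So the types of $W(\G)$ are exactly the trees with $\kappa$ edges labelled $3$. For finite trees this goes back to [BMMN].
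\end{ex}

In the last two examples, $T=\{x_n,y_n,z_n\mid n\in\N\}$. The edge $e_n=\{x_n,y_n\}$ has label $3$, and all other pairs in $T$ have label $2$. Entries that are not mentioned are $\infty$.

\begin{ex}\label{ex:count}
Let $\G$ consist of $T$, a vertex $a$ commuting with all the $x_n$, and a vertex $b$ commuting with all the $y_n$. Define $\G'$ in the same way, except that $b$ commutes with the $x_n$ instead of the $y_n$. For each $k$, the submatrices on $\{a,b\}\cup\{x_n,y_n,z_n\mid n<k\}$ differ by $k$ twists, and they define the same even group.

The matrix $\G'$ is normal, and $W(\G')$ is even by Theorem \ref{th:even}. In $\G$, the sides of $e_n$ are $\{x_n,a\}$ and $\{y_n,b\}$, so no orientation is point-finite. Hence $W(\G)$ is not even, and $W(\G)\not\cong W(\G')$.
\end{ex}

\begin{ex}\label{ex:gap}
By Hausdorff's gap theorem (see [J], Chapter 29), there are subsets $A_i,B_i$ of $\N$, for $i<\omega_1$, with the following properties. All the intersections $A_i\cap B_j$ are finite, and there is no $X\subseteq\N$ such that all the sets $A_i\setminus X$ and $B_i\cap X$ are finite.

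Add to $T$ vertices $a_i$ commuting with the $x_n$ for $n\in A_i$, and vertices $b_i$ commuting with the $y_n$ for $n\in B_i$. The sides of $e_n$ are
$$\{x_n\}\cup\{a_i\mid n\in A_i\}\qquad\text{and}\qquad\{y_n\}\cup\{b_i\mid n\in B_i\}.$$
Any two vertices lie in opposite sides of only finitely many $e_n$. By Proposition \ref{prop:orient}(2), every countable set of vertices containing $T$ gives a nearly even matrix. Straightening preserves the equalities $\st(z_n)=T=e_n^+$, and there is nothing to blow up. So every such set generates an even Coxeter group.

Suppose that the whole matrix had a point-finite orientation, and let $X$ be the set of $n$ for which the side of $y_n$ is chosen. Then all the $A_i\setminus X$ and $B_i\cap X$ would be finite, which is impossible. So this Coxeter group of rank $\aleph_1$ is not even, although each of its countable subsets lies in a standard parabolic subgroup which is an even Coxeter group.
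\end{ex}

\section*{References.}

\begin{description}
\item[\textmd{[B]}] N. \textsc{Bourbaki}. \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI.} Hermann, Paris, 1968.
\item[\textmd{[Ba]}] P. \textsc{Bahls}. \emph{Even rigidity in Coxeter groups.} Ph.D. thesis, Vanderbilt University, 2002.
\item[\textmd{[BMMN]}] N. \textsc{Brady}, J. \textsc{McCammond}, B. \textsc{M\"uhlherr}, W. \textsc{Neumann}. \emph{Rigidity of Coxeter groups and Artin groups.} Geom. Dedicata \textbf{94} (2002), 91--109.
\item[\textmd{[Ca]}] A. \textsc{Castella}. \emph{Sur les automorphismes et la rigidit\'e des groupes de Coxeter \`a angles droits.} arXiv:math/0411575.
\item[\textmd{[Da]}] M. \textsc{Davis}. \emph{The geometry and topology of Coxeter groups.} Princeton University Press, 2008.
\item[\textmd{[De]}] V. \textsc{Deodhar}. \emph{On the root system of a Coxeter group.} Comm. Algebra \textbf{10} (1982), 611--630.
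\item[\textmd{[F]}] E. \textsc{Fioravanti}. \emph{The Twist Conjecture and the Isomorphism Problem for Coxeter groups.} arXiv:2608.28348.
\item[\textmd{[FHM]}] W. \textsc{Franzsen}, R. \textsc{Howlett}, B. \textsc{M\"uhlherr}. \emph{Reflections in abstract Coxeter groups.} Comment. Math. Helv. \textbf{81} (2006), 665--697.
\item[\textmd{[H]}] T. \textsc{Hosaka}. \emph{Determination up to isomorphism of right-angled Coxeter systems.} Proc. Japan Acad. \textbf{79} (2003), 33--35.
\item[\textmd{[HM]}] R. \textsc{Howlett}, B. \textsc{M\"uhlherr}. \emph{Isomorphisms of Coxeter groups which do not preserve reflections.} Preprint, 2004. Summarized in B. \textsc{M\"uhlherr}, \emph{The isomorphism problem for Coxeter groups}, arXiv:math/0506572.
\item[\textmd{[J]}] T. \textsc{Jech}. \emph{Set theory.} Third edition, Springer, 2003.
\item[\textmd{[Mi]}] M. \textsc{Mihalik}. \emph{The even isomorphism theorem for Coxeter groups.} arXiv:math/0402233.
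\item[\textmd{[MM]}] T. \textsc{Marquis}, B. \textsc{M\"uhlherr}. \emph{Angle-deformations in Coxeter groups.} Algebr. Geom. Topol. \textbf{8} (2008).
\item[\textmd{[MN]}] B. \textsc{M\"uhlherr}, K. \textsc{Nuida}. \emph{Locally finite continuations and Coxeter groups of infinite ranks.} J. Pure Appl. Algebra \textbf{225} (2021).
\item[\textmd{[MRT]}] M. \textsc{Mihalik}, J. \textsc{Ratcliffe}, S. \textsc{Tschantz}. \emph{Matching theorems for systems of a finitely generated Coxeter group.} Algebr. Geom. Topol. \textbf{7} (2007).
\item[\textmd{[N]}] K. \textsc{Nuida}. \emph{On the direct indecomposability of infinite irreducible Coxeter groups and the Isomorphism Problem of Coxeter groups.} arXiv:math/0501276.
\item[\textmd{[R]}] D. \textsc{Radcliffe}. \emph{Rigidity of right-angled Coxeter groups.} arXiv:math/9901049.
\item[\textmd{[R2]}] D. \textsc{Radcliffe}. \emph{Unique presentation of Coxeter groups and related groups.} Ph.D. thesis, University of Wisconsin, Milwaukee, 2001.
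\item[\textmd{[Se]}] J.-P. \textsc{Serre}. \emph{Trees.} Springer, 1980.
\item[\textmd{[T]}] J. \textsc{Tits}. \emph{Sur le groupe des automorphismes de certains groupes de Coxeter.} J. Algebra \textbf{113} (1988), 346--357.
\end{description}

\end{document}
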